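\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}

\begin{document}

\title{On the spectrality of Cantor--Moran measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infinite convolutions generated by sequences of Hadamard triples $(N_n,B_n,L_n)$. We prove that such a measure has an orthonormal basis of exponentials whenever $B_n\subset\{0,\dots,N_n-1\}$ for all $n$. This settles the problem left open by An, Fu and Lai in Adv.\ Math.\ 349, 2019, pp 84--124. The result follows from a criterion valid in every dimension: if the rescaled tails of the convolution do not disperse, then they all have integer spectra if and only if each of them is singular to its nonzero integer translates. The spectra are read from labelings of a tree, and the labels are found by averaging. For digits of size $O(N_n)$ on the line we make the criterion explicit. If $\#B_n$ is bounded, every singular measure of this kind is spectral. If $\gcd(B_n-B_n)=1$, a nondecreasing bound $\#B_n\le Q_n$ guarantees spectrality exactly when $\sum 1/Q_n=\infty$.
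\end{abstract}
\maketitle \tableofcontents

\section{Introduction}\label{intr}

The question of which measures carry a Fourier series goes back to Fuglede \cite{Fug74}, who asked it for the Lebesgue measure on a domain and related it to translational tilings. Jorgensen and Pedersen \cite{JP98} found that a singular measure without atoms, the quarter Cantor measure, can have this property too.

\begin{definition}
Write $e(t):=e^{2\pi it}$ and $e_\lambda(x):=e(\lambda\cdot x)$. A set $\Lambda\subset\br^d$ is {\it orthogonal} for a Borel probability measure $\mu$ if the functions $e_\lambda$, $\lambda\in\Lambda$, are orthogonal in $L^2(\mu)$. If they are also complete, we call $\Lambda$ a {\it spectrum} and $\mu$ a {\it spectral measure}.
\end{definition}

The standard way to produce singular spectral measures is to convolve infinitely many finite ones.

\begin{definition}
Let $R$ be a nonsingular integer $d\times d$ matrix and let $B,L\subset\bz^d$ have the same finite cardinality $q\geq1$. Then $(R,B,L)$ is a {\it Hadamard triple} if the matrix $q^{-1/2}\left(e(R^{-1}b\cdot l)\right)_{b\in B,l\in L}$ is unitary. The {\it Cantor--Moran measure} of a sequence of Hadamard triples $(R_n,B_n,L_n)_{n\geq1}$ is
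\begin{equation}\label{eqmu}
\mu:=\delta_{R_1^{-1}B_1}*\delta_{R_1^{-1}R_2^{-1}B_2}*\delta_{R_1^{-1}R_2^{-1}R_3^{-1}B_3}*\cdots,
\end{equation}
provided that the convolution converges. Here $\delta_A$ is the uniform probability measure on $A$. The $n$-th {\it tail} $\nu_n$ is the Cantor--Moran measure of $(R_k,B_k,L_k)_{k>n}$, so $\nu_0=\mu$. When $d=1$ we write $N_n$ for $R_n$ and assume $N_n\geq2$.
\end{definition}

When all the triples are equal and $R$ is expanding, $\mu$ is spectral. This was proved by {\L}aba and Wang \cite{LW02} on the line and by Dutkay, Haussermann and Lai \cite{DHL19} in general. Variable triples were introduced by Strichartz \cite{Str00}. For them it is still easy to write down orthogonal sets, but there may be no complete one, and the basic problem is to decide when $\mu$ is spectral (\cite[Qu 1]{AFL19}). See \cite{AH14,DL17,LDZ22,LMW22,LMW24a,LMW24b,WX24} for some of the work on it, and \cite{LSX26} for a recent application to Salem sets.

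The central case is that of {\it standard digits}: $d=1$ and $B_n\subset\{0,\dots,N_n-1\}$. An, Fu and Lai \cite{AFL19} proved that $\mu$ is then spectral if $\liminf\#B_n<\infty$, or if the tails do not converge weakly to $\frac12(\delta_0+\delta_1)$. They left the remaining case open \cite[Section 1.2]{AFL19} and connected it with Bourgain's problem on sums of sines. Their method needs a subsequence of the tails to be {\it equi-positive}, which means that $\sup_{k\in\bz}|\widehat\nu_n(x+k)|$ is bounded below, uniformly in $x$ and $n$. Li, Miao and Wang extended the method to measures without compact support \cite{LMW22,LMW24a}. They also proved spectrality for all sequences drawn from finitely many triples with $\gcd(B-B)=1$ \cite{LMW24b}. Equi-positivity has remained the main tool; see for instance \cite{MZ26}.

The purpose of this paper is to settle the open case, and to replace equi-positivity by a condition that is both necessary and sufficient. We start from the idea of Dutkay, Han and Sun \cite{DHS09}, developed further in \cite{DHL13}. They read the orthogonal sets for the quarter Cantor measure from labelings of a tree, in which the labels can be chosen separately at each vertex. They obtain a spectrum if a fixed fraction of the weight of every vertex is carried by one integer below it. For Cantor--Moran measures such an integer need not exist. We show that, for a suitable translate of the labels at the vertex, a fixed fraction of its weight is carried by many integers together. The translate is found by averaging, and the average is controlled by a positive kernel.

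In Section \ref{main} we prove the criterion (Theorem \ref{thmain}). Suppose that the mass of the tails does not disperse. Then all the tails have integer spectra if and only if each tail is singular to its nonzero integer translates. This is also the exact condition for $\mu$ to be spectral however finitely many of the triples are changed. It follows that standard digits always give a spectral measure, on the line and, for diagonal matrices, in $\br^d$ (Corollary \ref{corstd}).

In Section \ref{larger} we allow digits of size $O(N_n)$ on the line. The criterion then says that certain products of explicit finite matrices tend to zero (Proposition \ref{propmat}). For bounded $\#B_n$ we find all the sequences for which it fails, and their measures are absolutely continuous (Theorem \ref{thbdd}). For unbounded $\#B_n$ we find the exact rate of growth up to which the condition $\gcd(B_n-B_n)=1$ implies spectrality (Theorem \ref{thgrow}).

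Section \ref{rem} contains two examples. The first has standard digits and no equi-positive subsequence of tails, so Corollary \ref{corstd} is out of reach of the earlier criterion. The second shows that the hypothesis on dispersion cannot be dropped.

\section{Preliminaries}

Let $(R_n,B_n,L_n)_{n\geq1}$ be Hadamard triples. A translate of $L_n$ gives a Hadamard triple again, so we take $0\in L_n$. Put $q_n:=\#B_n$, $P_0:=I$ and $P_n:=R_n\cdots R_1$. Let $b_1,b_2,\dots$ be independent random vectors, with $b_n$ uniform on $B_n$, and let
$$X_n:=\sum_{k=1}^nP_k^{-1}b_k,\qquad X:=\lim_{n\to\infty}X_n,\qquad Y_n:=P_n(X-X_n).$$
{\it We assume throughout that $X_n$ converges almost surely and that $P_n^{-1}\to0$.} By L\'evy's theorem the first assumption is equivalent to the weak convergence of \eqref{eqmu}. The second is automatic on the line. Both are inherited by the sequences $(R_k,B_k,L_k)_{k>n}$.

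The laws of $X$ and $Y_n$ are $\mu$ and $\nu_n$. We denote the law of $X_n$ by $\mu_n$. Note that $P_nX_n\in\bz^d$. With $\widehat\mu(\xi):=\int e_\xi\,d\mu$ and $m_n(\xi):=q_n^{-1}\sum_{b\in B_n}e(b\cdot\xi)$ we have
\begin{equation}\label{eqprod}
\widehat\mu(\xi)=\widehat\mu_n(\xi)\,\widehat\nu_n(P_n^{-T}\xi),\qquad \widehat\mu_n(\xi)=\prod_{k=1}^nm_k(P_k^{-T}\xi),
\end{equation}
where $P^{-T}$ is the inverse of the transpose. The function $\widehat\mu_n$ is periodic under $\Gamma_n:=P_n^T\bz^d$. These lattices decrease, and their intersection is $\{0\}$.

\begin{lemma}\label{lemdig}
The elements of $B_n$ are distinct modulo $R_n\bz^d$. The class of $X_n$ modulo $\bz^d$ determines $b_1,\dots,b_n$.
\end{lemma}

\begin{proof}
Two congruent digits would give two equal rows in a unitary matrix. Since $P_{n-1}X_n\equiv R_n^{-1}b_n$ modulo $\bz^d$, the class of $X_n$ determines $b_n$, hence also the class of $X_{n-1}$, and we can continue by induction.
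\end{proof}

\begin{lemma}[\cite{JP98}]\label{lemjp}
If $\Lambda$ is orthogonal for $\mu$, then
$$\Delta_\Lambda(x):=1-\sum_{\lambda\in\Lambda}|\widehat\mu(x+\lambda)|^2\geq0,\quad(x\in\br^d).$$
If $\Lambda$ is a spectrum then $\Delta_\Lambda\equiv0$. Conversely, if $\Delta_\Lambda$ vanishes on a dense set then $\Lambda$ is a spectrum.
\end{lemma}

\begin{proof}
The number $\Delta_\Lambda(x)$ is the squared distance from $e_{-x}$ to the closed span of $\{e_\lambda\,|\,\lambda\in\Lambda\}$. The map $x\mapsto e_{-x}\in L^2(\mu)$ is continuous, and its range has dense span by the uniqueness theorem for Fourier transforms.
\end{proof}

\begin{definition}\label{defpack}
A probability measure $\nu$ on $\br^d$ {\it packs} if $\nu$ and $\nu(\cdot+k)$ are mutually singular for every $k\in\bz^d\setminus\{0\}$. We say that the tails {\it disperse} if
$$c_n:=\sup_{a\in\br^d}\nu_n(a+[0,1]^d)\to0\quad\mbox{as }n\to\infty.$$
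\end{definition}

A measure $\nu$ packs if and only if it is carried by a Borel set $A$ whose integer translates are disjoint. Indeed, if $\nu(A_k)=1$ and $\nu(A_k+k)=0$, we can take $A=\bigcap_{k\neq0}\left(A_k\setminus(A_k+k)\right)$, and the converse is clear. Tails with a tight subsequence do not disperse.

\section{Main results}\label{main}

We first describe a family of orthogonal sets by labelings of a tree. Then we determine when the labels can be chosen so as to give a spectrum.

\subsection{Spectral labelings}
The next definition adapts the labelings and the modified expansions of \cite[Sections 3 and 4]{DHS09}.

\begin{definition}\label{deflab}
Let $\mathcal T$ be the tree whose vertices at level $n$ are the words $v\in L_1\times\dots\times L_n$, with an edge from $v$ to $vl$ for each $l\in L_{n+1}$. A {\it spectral labeling} $\mathcal L$ is a choice of a vector $t_v\in\bz^d$ for every vertex $v$. The edge from $v$ to $vl$ receives the label $l+t_v$. For $v$ at level $n$ we put
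$$\lambda_\emptyset:=0,\qquad\lambda_{vl}:=\lambda_v+P_n^T(l+t_v),\qquad [v]:=\lambda_v+\Gamma_n.$$
We call $[v]$ a {\it class of level $n$}. Note that $[vl]\subset[v]$. We let $\Lambda(\mathcal L)$ be the set of the points of $\bz^d$ that belong to a class of every level.

A {\it labeling of depth $n$} is a choice of $t_v$ at the levels less than $n$. It determines the classes up to level $n$. A set is {\it adapted} to it if its points lie in classes of level $n$, with at most one point in each class.
\end{definition}

\begin{lemma}\label{lemlab}
If $\lambda\in[v]$ and $\lambda'\in[v']$ for two different vertices at level $n$, then $\widehat\mu_n(\lambda-\lambda')=0$. In particular the classes of level $n$ are disjoint, and adapted sets and the sets $\Lambda(\mathcal L)$ are orthogonal for $\mu$. Moreover
\begin{equation}\label{eqweight}
\sum_{v\text{ at level }n}|\widehat\mu_n(x+\lambda_v)|^2=1,\quad(x\in\br^d).
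\end{equation}
\end{lemma}

\begin{proof}
Let $v,v'$ first differ at position $k$, with letters $l\neq l'$. Then $\lambda-\lambda'\in P_{k-1}^T(l-l')+\Gamma_k$, so $m_k(P_k^{-T}(\lambda-\lambda'))=m_k(R_k^{-T}(l-l'))=0$. Two different points of $\Lambda(\mathcal L)$ lie in different classes at some level, because $\bigcap\Gamma_n=\{0\}$. Finally, the $q_1\cdots q_n$ functions $e_{\lambda_v}$ are orthonormal in $L^2(\mu_n)$, which has dimension $q_1\cdots q_n$. So \eqref{eqweight} is Parseval's identity.
\end{proof}

\subsection{Existence of spectra}

\begin{theorem}\label{thmain}
Let $(R_n,B_n,L_n)_{n\geq1}$ be Hadamard triples in $\br^d$ whose tails do not disperse. The following are equivalent.
\begin{enumerate}
\item[(i)] Every $\nu_n$, $n\geq0$, packs.
\item[(ii)] For every $n\geq0$, some spectral labeling $\mathcal L$ of the tree of $(R_k,B_k,L_k)_{k>n}$ gives a spectrum $\Lambda(\mathcal L)$ for $\nu_n$.
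\item[(iii)] Every $\nu_n$, $n\geq0$, has a spectrum contained in $\bz^d$.
\item[(iv)] If any initial segment of the sequence is replaced by any finite list of Hadamard triples, the resulting Cantor--Moran measure is spectral.
\end{enumerate}
In particular, \textup{(i)} implies that $\mu$ has a spectrum in $\bz^d$.
\end{theorem}

The proof rests on three lemmas. Fix $c>0$ such that $\mathcal N:=\{n\,|\,c_n>c\}$ is infinite, and put $\kappa:=\frac12(2/\pi^2)^dc^2$. The first lemma takes the place of equi-positivity. The kernel estimate in its proof is a periodic relative of Strichartz's bounds for quadratic means of Fourier transforms \cite{Str90}.

\begin{lemma}\label{lemavg}
Suppose that $\mu$ packs, and let $y\in\br^d$. For every large enough $n\in\mathcal N$ there are a labeling of depth $n$ and a set $G$ adapted to it such that
$$\sum_{\gamma\in G}|\widehat\mu(y+\gamma)|^2\geq\kappa.$$
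\end{lemma}

\begin{proof}
Put $M_n:=q_1\cdots q_n$ and $\theta_n:=M_n/|\det P_n|$. For $t\in\bz^d$ let $\mathcal L_t$ be the labeling of depth $n$ with $t_\emptyset=t$ and all other $t_v=0$. The union of its classes of level $n$ is $t+V$, where $V$ is a fixed union of $M_n$ cosets of $\Gamma_n$. If $t$ is uniform on a set of representatives of $\bz^d/\Gamma_n$, each $k\in\bz^d$ lies in $t+V$ with probability $\theta_n$.

Suppose that the points of $U\subset\bz^d$ are distinct modulo $\Gamma_n$. Then $U\cap(t+V)$ is adapted to $\mathcal L_t$, hence orthogonal. Averaging Bessel's inequality over $t$, we get
\begin{equation}\label{eqbessel}
\theta_n\sum_{k\in U}\Big|\int fe_k\,d\mu\Big|^2\leq\|f\|^2,\quad(f\in L^2(\mu)).
\end{equation}
Let $W(\xi):=\prod_{i=1}^d\max(1-2|\xi_i|,0)$ and
$$S_n(f):=\theta_n\sum_{k\in\bz^d}W(P_n^{-T}k)\Big|\int fe_k\,d\mu\Big|^2.$$
Only the points of $U_n:=\bz^d\cap P_n^T(-\frac12,\frac12)^d$ contribute, and these are distinct modulo $\Gamma_n$. Hence $\sqrt{S_n}$ is a seminorm bounded by the norm of $L^2(\mu)$. Also, $S_n(e_y)$ is at most the average over $t$ of $\sum_{\gamma\in U_n\cap(t+V)}|\widehat\mu(y+\gamma)|^2$. So it is enough to prove
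\begin{equation}\label{eqtwo}
S_n(1)\geq2\kappa\quad(n\in\mathcal N),\qquad\mbox{and}\qquad S_n(e_y)-S_n(1)\to0.
\end{equation}

The function $W$ is the Fourier transform of
$$w(u):=\prod_{i=1}^d\frac12\left(\frac{\sin(\pi u_i/2)}{\pi u_i/2}\right)^2,$$
which is nonnegative, and at least $(2/\pi^2)^d$ on $[-1,1]^d$. The continuous periodic function $K_n(z):=\sum_{j\in\bz^d}w(P_n(z+j))$ has the Fourier coefficients $|\det P_n|^{-1}W(P_n^{-T}k)$. Therefore
$$S_n(f)=\int f(x)\overline{f(x')}\,d\sigma_n(x,x'),\qquad d\sigma_n:=M_nK_n(x-x')\,d\mu(x)\,d\mu(x').$$
The measure $\sigma_n$ is positive and has mass $S_n(1)\leq1$.

Let $X'$ be an independent copy of $X$, with its own digits and tails $Y_n'$. The first $n$ digits of $X$ and $X'$ agree with probability $1/M_n$. This event is independent of $(Y_n,Y_n')$, and on it $K_n(X-X')\geq w(Y_n-Y_n')$. So for $n\in\mathcal N$,
$$S_n(1)\geq\mathbb E\,w(Y_n-Y_n')\geq(2/\pi^2)^dc^2=2\kappa.$$

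For the second part of \eqref{eqtwo}, note that if $|g|=1$ then
\begin{equation}\label{eqdiff}
S_n(1)-S_n(g)=\frac12\int|g(x)-g(x')|^2\,d\sigma_n(x,x').
\end{equation}
Take first $g=e_a$ with $a\in\bz^d$. Then
$$S_n(1)-S_n(e_a)=\theta_n\sum_{k\in\bz^d}\left(W(P_n^{-T}k)-W(P_n^{-T}k-P_n^{-T}a)\right)|\widehat\mu(k)|^2.$$
Since $P_n^{-T}a\to0$, the differences of values of $W$ tend to zero uniformly. For large $n$ they vanish outside $\bz^d\cap P_n^T[-1,1)^d$, which is a union of $2^d$ sets to which \eqref{eqbessel} applies. Thus $S_n(1)-S_n(e_a)\to0$. Let $a$ run through the standard basis. By \eqref{eqdiff}, for every $\delta>0$ the set where $\operatorname{dist}(x-x',\bz^d)>\delta$ has $\sigma_n$-measure tending to zero. By \eqref{eqdiff} again, $S_n(1)-S_n(g)\to0$ for every continuous $\bz^d$-periodic $g$ with $|g|=1$.

Since $\mu$ packs, the function $x\mapsto y\cdot x$ agrees $\mu$-a.e.\ with a real periodic Borel function. By Lusin's theorem on the torus, it is a limit in $\mu$-measure of real continuous periodic functions. Hence $e_y$ is a limit in $L^2(\mu)$ of functions $g$ as above. We have $|\sqrt{S_n(e_y)}-\sqrt{S_n(g)}|\leq\|e_y-g\|$ for all $n$, and \eqref{eqtwo} follows.
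\end{proof}

The required size of $n$ depends on $y$ and on $\mu$, but $\kappa$ does not. This is enough, because we only have to treat finitely many vertices at a time.

\begin{lemma}\label{lemstep}
Suppose that every tail packs. Let $E$ be adapted to a labeling of finite depth, and let $x\in\br^d$. Then the labeling has an extension of greater depth, with an adapted set $E'\supset E$, such that $\Delta_{E'}(x)\leq(1-\frac\kappa2)\Delta_E(x)$.
\end{lemma}

\begin{proof}
Call a vertex {\it occupied} if its class meets $E$, and {\it free} otherwise. At each new occupied vertex $v$, of level $j$ and with $[v]\cap E=\{\lambda\}$, we put $t_v:=P_j^{-T}(\lambda-\lambda_v)$. Then $\lambda_{v0}=\lambda$. So $E$ stays adapted, whatever we choose at the free vertices.

First we extend the labeling to a large depth $j$, with $t_v=0$ at the new free vertices. By \eqref{eqweight} and the periodicity of $\widehat\mu_j$,
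$$\sum_{v\text{ free, at level }j}|\widehat\mu_j(x+\lambda_v)|^2=1-\sum_{\lambda\in E}|\widehat\mu_j(x+\lambda)|^2.$$
This is nonnegative and tends to $\Delta_E(x)$. Fix $j$ for which it is at least $\frac12\Delta_E(x)$.

For each free $v$ at level $j$, apply Lemma \ref{lemavg} to the sequence $(R_k,B_k,L_k)_{k>j}$ and to the point $y_v:=P_j^{-T}(x+\lambda_v)$. The constant $\kappa$ is the same for this sequence, and one depth $n-j\geq1$, with $n\in\mathcal N$, serves all these $v$. Copy the labeling obtained for $v$ onto the subtree with root $v$, and let $G_v$ be its adapted set. Below the occupied vertices continue to depth $n$ as before. Then
$$E':=E\cup\bigcup_{v\text{ free, at level }j}(\lambda_v+P_j^TG_v)$$
is adapted, and by \eqref{eqprod}
$$\Delta_E(x)-\Delta_{E'}(x)=\sum_v|\widehat\mu_j(x+\lambda_v)|^2\sum_{\gamma\in G_v}|\widehat\nu_j(y_v+\gamma)|^2\geq\frac\kappa2\Delta_E(x).\qedhere$$
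\end{proof}

The last lemma gives the necessity. Its first step is the uniformity argument of Dutkay and Lai \cite{DL14}.

\begin{lemma}\label{lemover}
Let $\nu$ be a probability measure on $\br^d$ and let $A\subset\bz^d$ be finite. If $\delta_A*\nu$ is spectral, then the measures $\nu(\cdot-a)$, $a\in A$, are mutually singular.
\end{lemma}

\begin{proof}
The measure $\rho:=\sum_{j\in\bz^d}\nu(\cdot+j)$ is locally finite and $\bz^d$-invariant. Write $\nu=g\rho$ and $\delta_A*\nu=h\rho$. Then, $\rho$-a.e.,
$$\#A\cdot h(x)=\sum_{a\in A}g(x-a),\qquad\sum_{j\in\bz^d}h(x+j)=1.$$
Let $j\in\bz^d$ and let $F$ be a bounded Borel set on which $h$ and $h(\cdot+j)$ are bounded away from zero. In $L^2(\delta_A*\nu)$, the inner products of $1_F/h$ and of $1_{F+j}/h$ with $e_\lambda$ both have modulus $|\int_Fe_{-\lambda}\,d\rho|$. By Parseval's identity $\int_Fh(x)^{-1}d\rho=\int_Fh(x+j)^{-1}d\rho$. As $F$ is arbitrary, $h(x)=h(x+j)$ a.e.\ where both are positive.

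Thus on almost every coset of $\bz^d$ the function $\#A\cdot h$ takes only one nonzero value $s$. It has finite support there, and so has $g$. Let $a_0$ be the lexicographically first element of $A$. We have
$$g(x)=\#A\cdot h(x+a_0)-\sum_{a\neq a_0}g(x+a_0-a),$$
so the coset has no lexicographically first point with $g(x)\notin s\bz$. Hence all values of $g$ on the coset are nonnegative multiples of $s$. Since $\sum_ag(x-a)\leq s$, at most one term of this sum is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
(i)$\Rightarrow$(ii). It is enough to treat $n=0$. Let $(x_i)$ run through $\mathbb Q^d$, taking every value infinitely often. Start with depth $0$ and $E_0=\emptyset$, and apply Lemma \ref{lemstep} with $x_1,x_2,\dots$ in turn. This gives a spectral labeling $\mathcal L$ and sets $E_1\subset E_2\subset\dots\subset\Lambda(\mathcal L)$. For $x\in\mathbb Q^d$ the numbers $\Delta_{E_i}(x)$ are nonincreasing, and they shrink by the factor $1-\frac\kappa2$ infinitely often. So $\Delta_{\Lambda(\mathcal L)}(x)=0$. By Lemmas \ref{lemlab} and \ref{lemjp}, $\Lambda(\mathcal L)$ is a spectrum.

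(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(iv). Let $\Lambda\subset\bz^d$ be a spectrum for a Cantor--Moran measure $\nu$, and put a triple $(R,B,L)$ in front of its sequence. The set $L+R^T\Lambda\subset\bz^d$ is orthogonal for the new measure by \eqref{eqprod}. It is a spectrum because, with $m=\widehat\delta_B$,
$$\sum_{l\in L}|m(R^{-T}(x+l))|^2\sum_{\lambda\in\Lambda}|\widehat\nu(R^{-T}(x+l)+\lambda)|^2=1.$$
We repeat this for each triple in the list.

(iv)$\Rightarrow$(i). Let $k\in\bz^d$ have a coordinate $k_i\neq0$, and let $u_i$ be the $i$-th standard basis vector. Replace the first $n$ triples by the Hadamard triple $(2|k_i|I,\{0,k\},\{0,u_i\})$. The resulting measure is a dilate of $\delta_{\{0,k\}}*\nu_n$, so the latter is spectral. By Lemma \ref{lemover}, $\nu_n$ is singular to its translate by $k$.
\end{proof}

We can now answer the question of An, Fu and Lai. Their setting is the case $d=1$, $B_n\subset C_n$ of the next statement. Summable proportions of large digits were first allowed in \cite{LMW22}.

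\begin{corollary}\label{corstd}
Let $(R_n,B_n,L_n)$ be Hadamard triples, where $R_n$ is diagonal with entries $N_{n,1},\dots,N_{n,d}\geq2$. Put $C_n:=\prod_{i=1}^d\{0,\dots,N_{n,i}-1\}$. If $B_n\subset C_n$ for all $n$, or more generally if $\sum_n\#(B_n\setminus C_n)/\#B_n<\infty$, then $\mu$ exists and has a spectrum in $\bz^d$.
\end{corollary}

\begin{proof}
By the Borel--Cantelli lemma, almost surely $b_n\in C_n$ for all large $n$. So $X_n$ converges and $\nu_n([0,1]^d)\to1$. The hypothesis passes to the tails, so by Theorem \ref{thmain} we only have to show that $\mu$ packs.

For each $i$, consider the event that the $i$-th coordinate of $b_n$ is $0$ for all large $n$, and the event that it is $N_{n,i}-1$ for all large $n$. They are disjoint, so by the zero--one law one of them is null. Discard that one for each $i$, and discard the digit sequences that leave $C_n$ infinitely often.

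Suppose that two of the remaining sequences give $X-X'\in\bz^d$. For large $n$ we have $Y_n,Y_n'\in[0,1]^d$ and $Y_n-Y_n'\in\bz^d$. If $Y_n\neq Y_n'$, then in some coordinate one of them is $0$ and the other is $1$, which we have excluded. So $Y_n=Y_n'$ and $X_n-X_n'\in\bz^d$, and Lemma \ref{lemdig} gives $X=X'$. Thus the remaining values of $X$ form a set with disjoint integer translates. By Lusin's theorem this set contains a $\sigma$-compact set of full $\mu$-measure.
\end{proof}

\section{Larger digits}\label{larger}

In this section $d=1$, and we assume only that
\begin{equation}\label{eqratio}
\sup_n\max_{b\in B_n}\frac{|b|}{N_n}<\infty.
\end{equation}
Replacing $B_n$ by $B_n-\min B_n$ only translates the tails. So we may fix an integer $D\geq1$ with $0\in B_n\subset[0,DN_n/2]$ for all $n$. Then all the tails are supported in $[0,D]$, and they do not disperse. To apply Theorem \ref{thmain} it remains to decide whether they pack.

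We use a nonstationary version of the contact matrices of Gr\"ochenig and Haas \cite{GH94}:
$$A_n(k,k'):=\frac1{q_n}\#\{(b,b')\in B_n\times B_n\,|\,k+b-b'=N_nk'\},\quad(k,k'\in\bz).$$
By Lemma \ref{lemdig}, each row sum is at most $1$. If $|k|\leq D$ and $A_n(k,k')>0$, then $|k'|\leq D$. In products we regard $A_n$ as a square matrix indexed by $\{-D,\dots,D\}$.

\begin{proposition}\label{propmat}
Let $0<|k'|\leq D$. Then $\nu_n$ is singular to its translate by $k'$ if and only if the column $k'$ of $A_mA_{m-1}\cdots A_{n+1}$ tends to zero as $m\to\infty$. So the conditions of Theorem \ref{thmain} hold if and only if this is true for all $n\geq0$ and all such $k'$.
\end{proposition}

\begin{proof}
Put $N:=N_{n+1}\cdots N_m$ and $\mathbf B:=B_m+N_mB_{m-1}+\dots+N_m\cdots N_{n+2}B_{n+1}$. Then $Y_n=(\beta+Y_m)/N$ with $\beta$ uniform on $\mathbf B$. By induction on $m$, the entry $(k,k')$ of the product is
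$$\alpha_m(k):=\frac{1}{\#\mathbf B}\#\{\beta\in\mathbf B\,|\,\beta+k-Nk'\in\mathbf B\}.$$

If $\nu_n$ is not singular to its translate, then $Y_n-k'\in\operatorname{supp}\nu_n$ with some probability $\alpha>0$. On this event $\beta+Y_m-Nk'=\beta'+y'$ with $\beta'\in\mathbf B$ and $y'\in[0,D]$. So $k:=Y_m-y'$ is an integer with $|k|\leq D$. Hence $\sum_{|k|\leq D}\alpha_m(k)\geq\alpha$ for all $m$.

Conversely, suppose that $\alpha_m(k)\geq\alpha>0$ for some $k$ and infinitely many $m$. Let $\rho_m$ be the restriction of $\delta_{\mathbf B/N}$ to the points $\beta/N$ counted in $\alpha_m(k)$. Both $\rho_m$ and its translate by $k/N-k'$ are dominated by $\delta_{\mathbf B/N}$, which converges weakly to $\nu_n$. A weak limit $\rho$ of these $\rho_m$ has mass at least $\alpha$, and both $\rho$ and its translate by $-k'$ are dominated by $\nu_n$.
\end{proof}

There is one simple way for this criterion to fail.

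\begin{definition}
Let $g\geq2$ be an integer. A Hadamard triple $(N,B,L)$ is {\it $g$-stretched} if $\#B=N$ and $B-B\subset g\bz$. It is {\it stretched} if it is $g$-stretched for some $g\geq2$. So a triple is not stretched exactly when $\#B<N$ or $\gcd(B-B)=1$.
\end{definition}

\begin{theorem}\label{thbdd}
Assume \eqref{eqratio} and $\sup_n\#B_n<\infty$. Then the conditions of Theorem \ref{thmain} fail if and only if there is $g\geq2$ such that all but finitely many triples are $g$-stretched. In that case $\mu$ is absolutely continuous. In particular, if $\mu$ is singular then it has a spectrum in $\bz$.
\end{theorem}

This applies to every sequence drawn from finitely many triples, and so it extends \cite{LMW24b}.

\begin{theorem}\label{thgrow}
Let $2\leq Q_1\leq Q_2\leq\dots$ be integers.
\begin{enumerate}
\item[(i)] Suppose that $\sum1/Q_n=\infty$. If \eqref{eqratio} holds, $\#B_n\leq Q_n$ for all $n$, and no triple is stretched, then $\mu$ has a spectrum in $\bz$.
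\item[(ii)] Suppose that $\sum1/Q_n<\infty$. Then there are Hadamard triples with $B_n\subset[0,2N_n]$, $\#B_n=N_n/2\leq Q_n$ and $\gcd(B_n-B_n)=1$ for all $n$, such that $\mu$ is singular and not spectral.
\end{enumerate}
\end{theorem}

For the proofs we use the transfer operators on $\bt=\br/\bz$,
$$T_nf(x):=\sum_{y\in\bt,\ N_ny=x}p_n(y)f(y),\qquad p_n(y):=\frac{q_n}{N_n}|m_n(y)|^2.$$
We will follow the minima of invariant functions, as is done for a single operator in \cite{CR90,LW02}. Expanding $|m_n|^2$ gives
\begin{equation}\label{eqT}
T_ne_k=\sum_{k'\in\bz}A_n(k,k')e_{k'},\quad(k\in\bz).
\end{equation}
In particular $T_n1=1$, so $\pi_{n,x}:=\sum_{N_ny=x}p_n(y)\delta_y$ is a probability measure. We call its atoms the {\it $n$-successors} of $x$. Different points have no $n$-successor in common. If $y$ is the only $n$-successor of $x$, then $p_n(y)=1$. Since $q_n\leq N_n$ and $|m_n|\leq1$, this forces
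\begin{equation}\label{equnique}
q_n=N_n\qquad\mbox{and}\qquad by=0\mbox{ in }\bt\mbox{ for all }b\in B_n.
\end{equation}
Then also $bx=0$ for all $b\in B_n$. So, if the $n$-th triple is not stretched, every $x\neq0$ has at least two $n$-successors.

\begin{lemma}\label{lemharm}
Suppose that $\nu_{n_0}$ does not pack. Then there are trigonometric polynomials $g_n$, $n\geq n_0$, of degree at most $D$, such that
$$0\leq g_n\leq2,\qquad g_n=T_{n+1}g_{n+1},\qquad\inf_ng_n(0)>0,$$
and the numbers $a_n:=\min g_n$ are nonincreasing and tend to $0$.
\end{lemma}

\begin{proof}
By Proposition \ref{propmat}, some entry $(k,k')$ of $A_m\cdots A_{n_0+1}$ with $k'\neq0$ stays bounded away from zero along a sequence of values of $m$. Along a diagonal subsequence, $T_{n+1}\cdots T_m\cos(2\pi k\,\cdot)$ converges to a function $h_n$ for every $n\geq n_0$. By \eqref{eqT}, $h_n$ is a cosine polynomial of degree at most $D$, with nonnegative coefficients of sum at most $1$, and $h_{n_0}$ is not constant. Since $h_n=T_{n+1}h_{n+1}$, the maxima $h_n(0)$ are nondecreasing and the minima are nonincreasing. Take $g_n:=h_n-\lim_j\min h_j$.
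\end{proof}

The next lemma says that an error much smaller than $1/q_n$ must vanish in the limit, exactly and after finitely many terms.

\begin{lemma}\label{lemloc}
Let $n\to\infty$ along some sequence. Let $x_n\to x$ in $\bt$, and let $f_n\to f\neq0$ be trigonometric polynomials of degree at most $D$ with $0\leq f_n\leq2$. Suppose that $q_nT_nf_n(x_n)\to0$. Then, along a subsequence, $\pi_{n,x}$ is a fixed measure $\pi$ carried by the zeros of $f$, and $\pi_{n,x_n}\to\pi$ weakly.
\end{lemma}

\begin{proof}
For $z\in\bt$ and $j\in\bz$ let
\begin{equation}\label{eqphi}
\varphi_{n,z}(j):=\frac{q_n}{N_n}\sum_{N_ny=z}m_n(y)e(-jy).
\end{equation}
Then $\varphi_{n,z}(j)=e(sz)$ if $j=b-N_ns$ with $b\in B_n$ and $s\in\bz$, and $\varphi_{n,z}(j)=0$ if $j$ has no such representation. For $-D\leq j<N_n+D$ we have $|s|\leq D+1$. If $u=\sum_{|k|\leq D}\widehat u(k)e_k$, then Parseval's identity gives
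\begin{equation}\label{eqpars}
\sum_{j=0}^{N_n-1}\Big|\sum_{|k|\leq D}\widehat u(k)\varphi_{n,z}(j-k)\Big|^2=q_nT_n(|u|^2)(z).
\end{equation}
Since $f_n^2\leq2f_n$, the inner sums for $(u,z)=(f_n,x_n)$ tend to zero uniformly in $j$. By the bound on $s$, the same is true for $(u,z)=(f,x)$. But for $(f,x)$ the inner sums range over a finite set that does not depend on $n$ or $j$. So they all vanish when $n$ is large. By \eqref{eqpars}, every $n$-successor of $x$ is then a zero of $f$.

There are at most $2D$ such zeros. By Vandermonde's determinant, the nonzero terms of \eqref{eqphi} for $z=x$ are therefore determined by the values $\varphi_{n,x}(j)$, $|j|\leq D$. These values have finitely many possibilities. The weights $p_n(y)$ are proportional to the squared moduli of the coefficients in \eqref{eqphi}. Hence $\pi_{n,x}$ is constant along a subsequence. Finally, for fixed $k$ the polynomials $T_ne_k$ have bounded degrees and coefficients by \eqref{eqT}. So $T_ne_k(x_n)-T_ne_k(x)\to0$, which gives the weak convergence.
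\end{proof}

\begin{proof}[Proof of Theorem \ref{thbdd}]
Suppose that the triples with $n>n_0$ are $g$-stretched. Then each of these $B_n/g$ is a complete residue system modulo $N_n$. By \eqref{eqprod}, the Fourier transform of the law of $Y_{n_0}/g$ vanishes on $\bz\setminus\{0\}$. So this law projects to the Lebesgue measure on $\bt$, and it has a density bounded by $1$. Hence $\nu_{n_0}$ has a density bounded by $1/g$, and $\mu$ is absolutely continuous. A set with disjoint integer translates has Lebesgue measure at most $1$, so $\nu_{n_0}$ does not pack.

Conversely, suppose that some tail does not pack, and take $g_n$ from Lemma \ref{lemharm}. The numbers $N_n$ are bounded. Otherwise let $N_n\to\infty$ along a sequence on which $g_n$ converges, and on which minimum points $x_n$ of $g_{n-1}$ converge to some $x$. We have $q_nT_ng_n(x_n)=q_na_{n-1}\to0$. By Lemma \ref{lemloc}, along a subsequence $\pi_{n,x}$ has at most $2D$ atoms. Each has mass at most $q_n/N_n\to0$, which is absurd. Therefore only finitely many pairs $(N_n,B_n)$ occur. By \eqref{equnique}, the set $Z^*:=\{y\,|\,p_n(y)=1\mbox{ for some }n\}$ is finite.

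Call a finite set $Z\subset\bt$ {\it small} if $\liminf_n\max_Zg_n=0$, that is, if some limit point of $(g_n)$ vanishes on $Z$. Every limit point has a zero, is positive at $0$, and has at most $2D$ zeros. So there is a small set $Z_0$ of the largest possible cardinality $r\geq1$, and $0\notin Z_0$.

We claim that for every set $Z$ of $r$ points there is $\delta>0$ with the following property: if $n>1/\delta$ and $\max_Zg_{n-1}<\delta$, then each point of $Z$ has only one $n$-successor. If not, there is a sequence $n\to\infty$ on which $(N_n,B_n)$ is constant, $\max_Zg_{n-1}\to0$, and the set $Z'$ of the $n$-successors of points of $Z$ has more than $r$ elements. The set $Z'$ and its weights do not depend on $n$, and $p_n(y)g_n(y)\leq g_{n-1}(N_ny)$. So $Z'$ is small, a contradiction.

Take $\delta$ that works for $Z_0$ and for all subsets of $Z^*$ with $r$ points. Choose $n>1/\delta$ with $\max_{Z_0}g_{n-1}<\delta$. The $n$-successors of the points of $Z_0$ form a subset of $Z^*$ with $r$ points, on which $g_n$ takes the same values as $g_{n-1}$ takes on $Z_0$. So the claim applies to this set at $n+1$, and so on. Fix $x\in Z_0$. We obtain points $y_j$, $j\geq n$, with $p_j(y_j)=1$ and $x=N_n\cdots N_jy_j$. By \eqref{equnique}, $q_j=N_j$ and $bx=0$ for all $b\in B_j$. Thus $x$ has a finite order $g\geq2$, and the triples with $j\geq n$ are $g$-stretched.
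\end{proof}

\begin{proof}[Proof of Theorem \ref{thgrow}]
(i) By Theorem \ref{thmain} it is enough to show that every tail packs. Suppose not, and take $g_n$ and $a_n$ from Lemma \ref{lemharm}. Fix $t$ with $2^t>2D$. Since $\sum_n(a_n-a_{n+t})<\infty$ and $\sum_n1/Q_{n+t}=\infty$, we have
\begin{equation}\label{eqwin}
Q_{n+t}(a_n-a_{n+t})\to0
\end{equation}
along a sequence of values of $n$. We restrict $n$ to this sequence, and we will thin it finitely many times. For $0\leq j\leq t$ put $f_{n,j}:=g_{n+j}-a_{n+t}\geq0$. We may assume that $f_{n,j}\to f_j$, and then $f_j(0)>0$.

Call $x\in\bt$ {\it $j$-sharp} if there are $x_n\to x$ with $Q_{n+t}f_{n,j}(x_n)\to0$. Such a point is a zero of $f_j$, so $x\neq0$, and there are at most $2D$ of them. We show by induction that, after thinning, there are at least $2^j$ points that are $j$-sharp. For $j=t$ this is a contradiction.

For $j=0$ take a limit of minimum points of $g_n$ and use \eqref{eqwin}. Now let $j<t$ and let $x$ be $j$-sharp. We have
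$$q_{n+j+1}T_{n+j+1}f_{n,j+1}(x_n)\leq Q_{n+t}f_{n,j}(x_n)\to0.$$
By Lemma \ref{lemloc} we may assume that $\pi_{n+j+1,x}=\pi$ is fixed and that $\pi_{n+j+1,x_n}\to\pi$. Let $y$ be an atom of $\pi$, of mass $p$. If intervals around $y$ shrink to $y$ slowly enough, their $\pi_{n+j+1,x_n}$-measure is eventually at least $p/2$. The integral of $f_{n,j+1}$ against this measure is $f_{n,j}(x_n)$. So there are $y_n\to y$ with $f_{n,j+1}(y_n)\leq\frac2pf_{n,j}(x_n)$, and $y$ is $(j+1)$-sharp. Since $x\neq0$ and no triple is stretched, $\pi$ has at least two atoms. Do this for each of the $2^j$ given points. Different points have different successors, so we obtain at least $2^{j+1}$ points that are $(j+1)$-sharp.

(ii) Choose $n_0\geq1$ with $Q_n\geq3$ for $n>n_0$. For $n\leq n_0$ use the triple $(4,\{0,1\},\{0,2\})$. Let $\epsilon(j)\in\{0,1\}$ be the parity of $j$, and for $n>n_0$ put
$$N_n:=2Q_n,\quad B_n:=\{j+N_n\epsilon(j)\,|\,0\leq j<Q_n\},\quad L_n:=\{0,2,\dots,2Q_n-2\}.$$
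The matrix of this triple is the Fourier matrix of order $Q_n$. Since $0,2,N_n+1\in B_n$, we have $\gcd(B_n-B_n)=1$. The support of $\mu$ is covered by $q_1\cdots q_n$ intervals of length $4/P_n$, with total length $4\cdot2^{-n}$. So $\mu$ is singular.

Let $k=\pm1$ and $n>n_0$. The digits $b,b'$ with indices $j$ and $j+k$ satisfy $k+b-b'=\pm N_n$. Hence $A_n(k,1)+A_n(k,-1)\geq1-1/Q_n$. As $\prod(1-1/Q_n)>0$, the columns $\pm1$ of $A_m\cdots A_{n_0+1}$ do not both tend to zero. By Proposition \ref{propmat}, $\nu_{n_0}$ is not singular to its translate by $1$. But $\mu$ is a dilate of $\delta_A*\nu_{n_0}$ for a set $A\subset\bz$ that contains $0$ and $1$. By Lemma \ref{lemover}, $\mu$ is not spectral.
\end{proof}

\section{Further remarks}\label{rem}

An, Fu and Lai used Bourgain's small sums of sines to construct Cantor--Moran measures for which equi-positivity fails. They left open the possibility that digit sets of Hadamard triples avoid this behavior \cite[Section 1.2]{AFL19}. Our first example shows that equi-positivity can fail for Hadamard triples as well.

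\begin{example}\label{exequi}
For each $\epsilon>0$ we construct a Hadamard triple $(N,B,L)$ with standard digits such that
\begin{equation}\label{eqsmall}
\Big|\widehat\delta_B\Big(\frac{k+1/2}{N}\Big)\Big|\leq2\epsilon,\quad(k\in\bz).
\end{equation}
Let $J\geq1$, $M:=2J+1$ and $H:=\sum_{s=1}^J1/s$. Let $\rho$ be the probability measure with mass $1/(2Hs)$ at $s$ and at $M-s$, for $1\leq s\leq J$. For $\xi=(k+\frac12)/M$ we have $e(M\xi)=-1$, so
$$\widehat\rho(\xi)=\frac iH\sum_{s=1}^J\frac{\sin(2\pi s\xi)}s.$$
These sine sums are bounded by an absolute constant. So we can fix $J$ with $|\widehat\rho(\xi)|\leq\epsilon$ at all these points.

Let $u_0,\dots,u_{q-1}$ be independent with law $\rho$, and put
$$N:=qM,\quad B:=\{j+qu_j\,|\,0\leq j<q\},\quad L:=M\{0,\dots,q-1\}.$$
This is a Hadamard triple with $B\subset\{0,\dots,N-1\}$. The expectation of $\widehat\delta_B(\xi)$ has modulus at most $|\widehat\rho(q\xi)|$. Only $N$ values of $k$ matter in \eqref{eqsmall}. By Hoeffding's inequality, \eqref{eqsmall} fails with probability at most $4qM\exp(-q\epsilon^2/4)$, and this is less than $1$ for large $q$.

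Now take the $n$-th triple with $\epsilon=1/n$. Then $\sup_k|\widehat\nu_{n-1}(k+\frac12)|\leq2/n$, so no subsequence of the tails is equi-positive. The measure $\mu$ is nevertheless spectral, by Corollary \ref{corstd}.
\end{example}

\begin{example}\label{exdisp}
We construct Hadamard triples such that every tail packs, but $\mu$ is not spectral. So Theorem \ref{thmain} is false if the tails are allowed to disperse.

Let $\theta:=2/7$ and $\Phi(\xi):=\prod_{k\geq1}|\cos(\pi\theta^k\xi)|$. By Salem's theorem \cite{Sal43}, a product of this form with $0<\theta<\frac12$ tends to zero as $|\xi|\to\infty$ unless $1/\theta$ is a Pisot number. Since $7/2$ is not an algebraic integer, $\Phi(\xi)\to0$. Put $P_0:=1$ and choose powers of two $P_n\geq128P_{n-1}$ such that $\Phi(\theta^n\xi)\leq2^{-n}$ for $|\xi|\geq\sqrt{P_n}$. Choose odd integers $r_n$ such that $\tau_n:=r_n/P_n$ satisfies $|\tau_n-\theta^n|\leq1/P_n$. Take
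$$N_n:=P_n/P_{n-1},\qquad B_n:=\{0,r_n\},\qquad L_n:=\{0,N_n/2\}.$$

We have $|\tau_n/\theta^n-1|<0.03$, so $\tau_n>2\sum_{k>n}\tau_k$. Hence an integer $j\neq0$ has at most one expansion $j=P_n\sum_{k>n}\eta_k\tau_k$ with $\eta_k\in\{0,\pm1\}$. This expansion cannot be finite, because the $r_k$ are odd. So the event $Y_n-j\in\operatorname{supp}\nu_n$ is empty or prescribes infinitely many digits. Thus $\nu_n$ packs.

For $\sqrt{P_n}\leq|\xi|\leq\sqrt{P_{n+1}}$ we have
\begin{equation}\label{eqdecay}
|\widehat\mu(\xi)|\leq\prod_{k>n}|\cos(\pi\tau_k\xi)|\leq\Phi(\theta^n\xi)+\pi|\xi|\sum_{k>n}\frac1{P_k}\leq2^{1-n}.
\end{equation}
The zeros of $\widehat\mu$ are the odd multiples of the numbers $P_n/(2r_n)$. The index $n$ of a zero is determined by its $2$-adic valuation. Suppose that $\Lambda$ is a spectrum, and let $\lambda'-\lambda''$ be a nonzero difference in $\Lambda$ with the least index $s$. Every point of $\Lambda$ differs from $\lambda'$ or from $\lambda''$ by a zero of index $s$. So $r_s(\Lambda-\Lambda)\subset\bz$, and a difference of index greater than $n$ has modulus at least $P_{n+1}/(2r_s)$. For large $n$, the points of $\Lambda$ in an interval of length $2\sqrt{P_{n+1}}$ are therefore orthogonal for $\mu_n$, and there are at most $2^n$ of them. In particular $\Lambda$ has arbitrarily long gaps. Take $n_1$ large and $x$ with $\operatorname{dist}(-x,\Lambda)\geq\sqrt{P_{n_1}}$. By \eqref{eqdecay},
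$$\sum_{\lambda\in\Lambda}|\widehat\mu(x+\lambda)|^2\leq\sum_{n\geq n_1}2^n4^{1-n}<1.$$
This contradicts Lemma \ref{lemjp}.
\end{example}

\begin{remark}
If some tail does not pack, Theorem \ref{thmain} shows that some choice of the first triples gives a measure that is not spectral. It does not decide what happens for a given choice, and both outcomes occur. The constant sequence $(2,\{0,3\},\{0,1\})$ gives the normalized Lebesgue measure on $[0,3]$, which is spectral. If its first digit set is changed to $\{0,1\}$, we get a well-known measure that is not spectral, as Lemma \ref{lemover} confirms.
\end{remark}

\end{document}
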